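# Two-Scale Decorrelation: A Sharp Sparsity Threshold for Inference on Non-linear Effects without a Treatment Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for the derivative of one component of a high-dimensional additive model. The decorrelated local linear estimator of Guo, Yuan and Zhang has the oracle normal limit when the treatment follows a sparse linear model with an independent error. We obtain this limit without a treatment model, assuming instead that the law of the covariates given the treatment is $\eta$-Hölder in the treatment value. The main idea is to estimate the bias inherited from the nuisance functions at a much larger bandwidth than the one used for the target. For an $\alpha$-Hölder target and $s$-sparse nuisance coefficients, we show that the minimax rate is
$$n^{-\frac{\alpha-1}{2\alpha+1}}+\Big(\frac{s\log p}{n}\Big)^{\frac{4\eta-1}{4\eta+2}}.$$
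When $\alpha=\eta=2$, the oracle estimator can be matched if and only if $s\log p\ll n^{5/7}$. Given an accurate working model for the treatment, the same procedure needs only a consistent nuisance estimator.

## 1 Introduction

Sparse additive models accommodate non-linear effects of many covariates, and their estimation theory is well developed [16]. Confidence statements about one component are harder, because the regularization error of the other components leaks into it.

In an observational study, the component of interest describes a continuous treatment and the others adjust for confounding. The usual remedy for the leakage is to fit a second sparse model, for the treatment. We determine when this second model is unnecessary.

We observe i.i.d. copies of $(Y,D,X)\in\mathbb R\times\mathbb R\times\mathbb R^p$ with
$$Y=f(D)+g(X)+\epsilon,\qquad g(X)=\sum_{j=1}^p g_j(X_j),\qquad \mathbf E(\epsilon\mid D,X)=0. \tag{1}$$
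The target is $\theta=f'(a_0)$ at a given point $a_0$. The benchmark is the oracle local polynomial estimator, which knows $g$. At bandwidth $h$, its standard error is of order $r_n=(nh^3)^{-1/2}$.

### 1.1 Results and contributions

Guo, Yuan and Zhang [11] proved that their decorrelated local linear (DLL) estimator has the oracle normal limit. They assume $D=X^\top\gamma+\delta$, where $\gamma$ is $k$-sparse and $\delta$ is independent of $X$.

Theorem 1 gives the oracle limit under either of two conditions. The first involves no treatment model. The second is a product-rate condition for an arbitrary working model. It recovers the rate condition of [11] in their linear model (Proposition 2). The user need not know which condition holds, or the sparsity level. Local polynomials of any degree are covered.

Theorem 3 shows that the first condition cannot be weakened, and identifies the minimax rate. The table lists the guaranteed ranges for twice differentiable $f$ and $h\asymp n^{-1/5}$. Here $s$ is the number of basis functions needed for $g$, and logarithms are omitted.

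| Procedure | Assumption on $D$ given $X$ | Oracle limit holds for |
|---|---|---|
| Balancing at bandwidth $h$ | smoothness | $s\ll n^{1/2}$ |
| Plug-in local linear | smoothness | $s\ll n^{3/5}$ |
| DLL [11] | sparse linear, independent error | $s,k\ll n$ and $sk\ll n^{8/5}$ |
| This paper, $\eta=2$ | smoothness | $s\ll n^{5/7}$, sharp |
| This paper, $\eta>1$ | smoothness | $s\ll n^{(16\eta-7)/(20\eta-5)}$, sharp |

The last exponent increases from $3/5$ to $4/5$ with $\eta$. The range is enlarged even within the model of [11]: for example, $s=n^{0.7}$ and $k=n^{0.95}$ are now allowed.

### 1.2 Literature review and comparison

The closest work is [11], whose conditions we quote from the arXiv version. The procedures of [2, 8] need sparse projections of the treatment basis on the other covariates. The condition of [8], as computed in [11], allows $n^{3/10}$ twice differentiable components. Ours allows $n^{18/35}$ and needs no sparse projection. Confidence bands and endogenous treatments are studied in [15] and [7]. The derivative estimator of [21] requires a product of errors that involves an estimated conditional density.

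For a *linear* treatment coefficient, a treatment model can be avoided by balancing [1, 14], and the remainder $s\log p/n$ is unavoidable [4]. Gu, Yin, Cai and Fan [10] and Gu [9] extend this second-order remainder to black-box learners. Localized functionals are treated in [6], and balancing for continuous treatments in [18]. Directly balancing the local weights for $f'(a_0)$ inflates the second-order remainder by $h^{-3/2}$, which gives only the first row of the table.

We borrow several devices:

- the balancing program from [1, 14];
- the idea of minimally editing working-model weights from [9];
- differencing from [12, 19];
- the sparse mixture in the lower bound from [4].

Our pilot weights are an analogue of the DLL weights. A second bandwidth is also familiar from the correction of *smoothing* bias [5]. To our knowledge, its use for the nuisance bias, the resulting rate, and the matching lower bound are new.

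**Organization.** Section 2 constructs the estimator, Section 3 states the theory, and Section 4 concludes. Proofs are in the appendices.

**Notations.** $I$ is a fixed compact interval with $a_0$ in its interior. For a function $F$ on $I$, the Hölder norm $\|F\|_{C^\eta}$ is the sum of the sup norms of its derivatives of order at most $\lceil\eta\rceil-1$ and the $(\eta-\lceil\eta\rceil+1)$-Hölder constant of the last one. Distributions may vary with $n$. The constants $\alpha,\eta,L,c_0$ do not, and $\lesssim$ hides only fixed constants.

## 2 Two-scale decorrelated estimator

### 2.1 Decorrelation at two scales

Let $\widehat g$ be computed from independent data, and put $\Delta=g-\widehat g$. Local polynomial regression of $Y-\widehat g(X)$ on $D$ estimates $f'(a_0)+M'(a_0)$, where $M(d)=\mathbf E\{\Delta(X)\mid D=d\}$.

The function $M$ is as smooth as the design, and its Hölder norm is small, of the order of the error of $\widehat g$. It can therefore be smoothed at a bandwidth $b\gg h$. We compute the covariate imbalance of the slope weights at bandwidth $b$, where it is much less noisy. We then reproduce this imbalance with differences of neighbouring observations, from which $f$ almost cancels.

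### 2.2 Construction of decorrelation weights

Let $\Psi:\mathbb R^p\to[-1,1]^N$ collect the basis functions used for $g_1,\dots,g_p$. Split the sample into two halves. For each half $\mathcal I$, use the other half to compute $\widehat g$ and a pilot function $\widehat t$ with $|\widehat t|\le K$, where $K\ge1$. The pilot estimates the score $\partial_d\log q(d\mid x)|_{d=a_0}$, where $q$ is the conditional density of $D$ given $X$. The choice $\widehat t=0$ is allowed.

The following steps use the observations in $\mathcal I$.

1. **Slope weights.** Let $u^h=(u^h_i)$ be the weights that give the slope at $a_0$ of the least squares polynomial of degree $\lceil\alpha\rceil-1$ fitted on $|D_i-a_0|\le h$. Define $u^b$ likewise, with degree $\lceil\eta\rceil-1$ and window $|D_i-a_0|\le b$.

2. **Pairs.** Sort the $D_i$ with $|D_i-a_0|\le b^2$. Pair the first with the second, the third with the fourth, and so on. Call the pairs $(i_j,i_j')$, $j\le J$. Write $\nabla Z_j=Z_{i_j}-Z_{i_j'}$, and $\nabla F_j=F(X_{i_j})-F(X_{i_j'})$ for a function $F$ of $X$.

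3. **Pilot weights.** Let $w_j$ be the weights that give the value at $a_0$ of the least squares polynomial of degree $\lceil\eta\rceil-1$ fitted at the points $D_{i_j}$. Put $v_j^0=w_j\nabla\widehat t_j/2$.

4. **Balancing.** With $\lambda=3\|u^b\|_2\sqrt{\log(nN)}$, let $\widetilde z\in\mathbb R^J$ minimize $\|z\|_2$ subject to
$$\Big\|\sum_i u_i^b\Psi(X_i)-\sum_j(v_j^0+z_j)\nabla\Psi_j\Big\|_\infty\le\lambda. \tag{2}$$

5. **Shrinkage.** For a tuning parameter $\tau\ge0$, put
$$\widehat z=\Big(1-\frac{\tau}{\sqrt J\|\widetilde z\|_2}\Big)_+\widetilde z,\qquad \widehat v=v^0+\widehat z.$$

Undefined quantities, including $\widetilde z$ when (2) is infeasible, are set to zero.

### 2.3 Estimator and inference for $f'(a_0)$

With $\widehat Y_i=Y_i-\widehat g(X_i)$, define
$$\widehat\theta_{\mathcal I}=\sum_i u_i^h\widehat Y_i-\sum_j\widehat v_j\nabla\widehat Y_j,\qquad \widehat\theta^{\rm ora}_{\mathcal I}=\sum_i u_i^h\{Y_i-g(X_i)\}.$$
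Let $\widehat\theta$ and $\widehat\theta^{\rm ora}$ be their averages over the two halves. Let $\widehat\sigma^2$ be the average of $(2J)^{-1}\sum_j(\nabla\widehat Y_j)^2$ over the two halves. With $\sigma^2={\rm Var}(\epsilon)$, put
$$V=\frac{\sigma^2}{4}\sum_{i=1}^n(u_i^h)^2,\qquad \widehat V=\frac{\widehat\sigma^2}4\sum_{i=1}^n(u_i^h)^2.$$
The confidence interval is $\widehat\theta\pm z^*\widehat V^{1/2}$, where $z^*$ is the usual normal quantile.

### 2.4 Initial estimators

Any $\widehat g$ and $\widehat t$ may be used. We analyze the following choices.

For $\widehat g$, pair the training observations with $D_i\in I$ as in Step 2, obtaining $J'$ pairs. With $\lambda_0=\sqrt{\log(nN)/n}$ and a large constant $A$, let
$$\widehat\beta\in\arg\min_\beta\ \frac1{2J'}\sum_j(\nabla Y_j-\nabla\Psi_j^\top\beta)^2+A\lambda_0\|\beta\|_1,\qquad \widehat g=\Psi^\top\widehat\beta. \tag{3}$$

For the working model $D=X^\top\gamma+\delta$, compute $\widehat\gamma$ on one half of the training data and residuals on the other half. We consider two pilots.

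- **Kernel pilot.** Let $\widehat\phi$ be the kernel density estimate of the residuals, with bandwidth $n^{-1/5}$ and a symmetric, compactly supported $C^1$ probability kernel. Take $\widehat t(x)=(\widehat\phi'/\widehat\phi)(a_0-x^\top\widehat\gamma)$, truncated at $\pm\sqrt{\log n}$.
- **Gaussian pilot.** Take $\widehat t(x)=x^\top\widehat\gamma/\widehat\sigma_\delta^2$, truncated at $\pm\log n$, where $\widehat\sigma_\delta^2$ is the mean squared residual.

## 3 Theoretical justification

### 3.1 Technical conditions

Fix $\alpha>1$, $\eta>\max\{1,\alpha/2-1/4\}$, a constant $L\geq 1$ and a small $c_0>0$. When $\alpha=2$, every $\eta>1$ is allowed.

**(A1)** $\|f\|_{C^\alpha}\le L$, and $D$ has a density $\pi$ on $I$ with $1/L\le\pi\le L$. Moreover, $\mathbf E(\epsilon^2\mid D,X)=\sigma^2\in[1/L,L]$ and $\mathbf E(|\epsilon|^{2+c_0}\mid D,X)\le L$. The bandwidth satisfies $n^{-1/3+c_0}\le h\le Ln^{-1/(2\alpha+1)}$.

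**(A2)** For $d\in I$, the law of $X$ given $D=d$ has a density $p_d$ with respect to a measure $\mu$. With $H(x)=\|d\mapsto p_d(x)\|_{C^\eta}$, $p_{\min}(x)=\inf_{d\in I}p_d(x)$ and $0/0=0$,
$$\int H^2/p_{\min}\,d\mu\le L.$$

**Remark 1.** Condition (A2) does not restrict how the treatment depends on $x$. It holds for a suitable $L$ if $\pi\gtrsim1$ on $I$ and
$$\mathbf E\big[\|q(\cdot\mid X)\|_{C^\eta}^2\big/\inf\nolimits_{I}q(\cdot\mid X)\big]\lesssim1. \tag{4}$$
To see this, take $\mu=P_X$ and $p_d=q(d\mid\cdot)/\pi(d)$. By Cauchy–Schwarz, $\|\pi\|_{C^\eta}\le\mathbf E\|q(\cdot\mid X)\|_{C^\eta}\lesssim1$.

Condition (4) holds when $q$ is uniformly Hölder and bounded below on $I$. It also holds, for every $\eta$, when $D$ given $X$ is Gaussian with an arbitrary mean function and a variance function bounded above and below. In that case the ratio in (4) is bounded.

Define
$$\|\rho\|_*^2=\int\rho^2/p_{\min}\,d\mu,\qquad \|F\|_I^2=\sup_{d\in I}{\rm Var}\{F(X)\mid D=d\}.$$
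Put $\dot p=\partial_dp_d|_{d=a_0}$ and $t=\dot p/p_{a_0}$. Up to a constant, $t$ is the score of Section 2.2. We measure accuracy by deterministic sequences such that, for both halves,
$$\|g-\widehat g\|_I=O_P({\rm Err}(\widehat g)),\qquad \inf_{c\in\mathbb R}\|(\widehat t-t-c)p_{a_0}\|_*=O_P({\rm Err}(\widehat t)),$$
$$\inf\big\{\|\vartheta\|_1:\ \|g-\widehat g-c-\Psi^\top\vartheta\|_\infty\le n^{-1/2}\text{ for some }c\in\mathbb R\big\}=O_P({\rm Err}_1(\widehat g)).$$
The value ${\rm Err}_1(\widehat g)=\infty$ is allowed. If $q$ is bounded, $\|\cdot\|_I$ is dominated by the $L_2$ error used in [11].

For a sequence $\omega_n\ge1$, the default tuning is
$$b=r_n^{2/(4\eta-1)},\qquad \tau=\omega_nb^{\eta-1},\qquad K\le\log n. \tag{5}$$
The sparsity threshold will be
$$s_n^*=n\,r_n^{(4\eta+2)/(4\eta-1)}.$$

**(A3)** ${\rm Err}(\widehat g)\to0$, and at least one of the following holds:

- (a) $\omega_n^2\{{\rm Err}^2(\widehat g)+\lambda_0\,{\rm Err}_1(\widehat g)\}\ll s_n^*/n$;
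- (b) $\omega_n\to\infty$ and ${\rm Err}(\widehat g)\{{\rm Err}(\widehat t)+h^{\eta-1}\}\ll r_n$.

The next two propositions verify (A3). The first uses the capped-$\ell_1$ sparsity of [20].

**(A4)** For some $\beta^*$ and $c$, $\|g-c-\Psi^\top\beta^*\|_\infty\le n^{-1/2}$ and $\sum_l\min\{1,|\beta_l^*|/\lambda_0\}\le s$. Here $s\ge1$ is an integer with $s\log(nN)\le n^{1-c_0}$. For $d\in I$, the eigenvalues of ${\rm Cov}\{\Psi(X)\mid D=d\}$ lie in $[1/L,L]$. Given $(D,X)$, $\epsilon$ is sub-Gaussian with parameter $L$.

**Proposition 1.** *Under (A1), (A2) and (A4), the estimator (3) has ${\rm Err}(\widehat g)=\sqrt s\lambda_0$ and ${\rm Err}_1(\widehat g)=s\lambda_0$. Hence (A3)(a) holds if $\omega_n^2s\log(nN)\ll s_n^*$.*

**Remark 2.** Suppose $X\in[0,1]^p$ and $s_0\le n$ components are non-zero. Suppose their cosine coefficients satisfy $\sum_ll^{2\nu}\beta_{jl}^2\lesssim1$ with $\nu\ge1$. Use $n^4$ cosines per coordinate, and split the capped sum at $l=\lambda_0^{-2/(2\nu+1)}$. The approximation and sparsity parts of (A4) then hold with $s\asymp s_0\lambda_0^{-2/(2\nu+1)}$. For $\alpha=\eta=\nu=2$ and $h\asymp n^{-1/5}$, this allows $s_0\ll n^{18/35}$ up to logarithms.

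**Proposition 2.** *Let $D=X^\top\gamma+\delta$, where $\delta$ is independent of $X$ and has a bounded density $\phi$. Suppose $X$ is a sub-Gaussian vector with bounded norm, $\|\gamma\|_2\lesssim1$, $\pi(a_0)\gtrsim1$, and $\|\widehat\gamma-\gamma\|_2=O_P(e_n)$ with $e_n\to0$. Assume one of the following.*

*(i) The kernel pilot is used, and $|\phi^{(l)}(z+y)|\le Le^{L|y|}\phi(z)$ for $l=0,1,2$, all $y\in\mathbb R$, and all $z=d-x^\top\gamma$ with $d\in I$ and $x$ in the support of $X$.*

*(ii) The Gaussian pilot is used, and $\delta$ is centered Gaussian with variance of constant order.*

*Then (A2) holds with $\eta=2$ for a suitable constant, and ${\rm Err}(\widehat t)=e_n\sqrt{\log n}+n^{-1/5}$.*

Case (i) includes logistic and Student errors. It also includes any $\phi$ with two bounded derivatives that is bounded below on the relevant range. The two cases correspond to the two examples with which [11] illustrates its density condition.

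Take $\alpha=\eta=2$ and the Lasso rate $e_n=\sqrt{k\log p/n}$ [3]. With $\omega_n\to\infty$, (A3)(b) then follows from
$$\max\{1,\sqrt{h^3k\log p\log n}\}\cdot{\rm Err}(\widehat g)\to0.$$
This is condition (A3) of [11] without its density-ratio factor.

### 3.2 Asymptotic normality and inference properties

Let $B_n=\frac12\sum_{i=1}^nu_i^hf(D_i)-f'(a_0)$ be the smoothing bias of the oracle estimator.

**Theorem 1.** *Suppose (A1)–(A3) hold, with the tuning (5). Then $V\asymp r_n^2$ with probability tending to one, and*
$$\widehat\theta-\widehat\theta^{\rm ora}=o_P(r_n),\qquad \frac{\widehat\theta-f'(a_0)-B_n}{\sqrt V}\overset d\to N(0,1),\qquad \frac{\widehat V}{V}\overset p\to1.$$
*Moreover, $B_n=o_P(r_n)$ in each of the following cases:*

*(i) $nh^{2\alpha+1}\to0$;*

*(ii) $\alpha=2$, and $f''$ and $\pi$ are continuous at $a_0$, uniformly in $n$.*

*In case (ii), $V=\{1+o_P(1)\}\,3\sigma^2/\{2nh^3\pi(a_0)\}$.*

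The constant $3/2$ agrees with Corollary 1 of [11]; their Theorem 1 prints $3$. Slutsky's lemma gives the following.

**Corollary 1.** *In cases (i) and (ii), the interval of Section 2.3 has asymptotically nominal coverage. The ratio of its length to that of the oracle interval tends to one in probability.*

### 3.3 Theoretical reasoning of decorrelation

Theorem 1 rests on two bounds for the same estimator.

**Theorem 2.** *Suppose (A1) and (A2) hold, $h\le b$, $K^2b\to0$ and ${\rm Err}(\widehat g)\to0$. For every $\tau\ge0$,*
$$\widehat\theta-\widehat\theta^{\rm ora}=o_P(r_n)+O_P\Big({\rm Err}(\widehat g)(b^{\eta-1}+\tau)+{\rm Err}_1(\widehat g)\,\lambda_0b^{-3/2}\Big). \tag{6}$$
*If $\tau\gg b^{\eta-1}$, then also*
$$\widehat\theta-\widehat\theta^{\rm ora}=o_P(r_n)+O_P\Big({\rm Err}(\widehat g)\{{\rm Err}(\widehat t)+h^{\eta-1}+Kb^{2\eta}\}\Big). \tag{7}$$

The terms of (6) are the smoothing bias of $M$ and the balancing error. With ${\rm Err}(\widehat g)=\varrho$, $\lambda_0{\rm Err}_1(\widehat g)=\varrho^2$ and $\tau=0$, they equal $\varrho b^{\eta-1}$ and $\varrho^2b^{-3/2}$. The best choice $b=\varrho^{2/(2\eta+1)}$ gives $\varrho^{(4\eta-1)/(2\eta+1)}$. Bound (7) shows that the shrinkage step keeps balancing from spoiling a good pilot.

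### 3.4 Minimax optimality

Let $\mathcal P(s)$ be the set of distributions in model (1) with $X\in[-1,1]^p$ that satisfy (A1), (A2) and (A4) for $\Psi(x)=x$. Put
$$R_n=n^{-\frac{\alpha-1}{2\alpha+1}}+\Big(\frac{s\log p}n\Big)^{\frac{4\eta-1}{4\eta+2}}.$$

**Theorem 3.** *Let $L$ be sufficiently large, $p\ge n^{c_0}$, $\log p\le s\le p^{1/2-c_0}$ and $s\log(np)\le n^{1-c_0}$.*

*(i) With suitable bandwidths, $\widehat\theta-f'(a_0)=O_P(R_n)$ uniformly over $\mathcal P(s)$.*

*(ii) For some $c>0$,*
$$\liminf_{n\to\infty}\ \inf_{\widetilde\theta}\ \sup_{P\in\mathcal P(s)}P\big(|\widetilde\theta-f'(a_0)|\ge cR_n\big)\ge\frac14.$$

*(iii) For $h$ as in (A1), an estimator with $\widetilde\theta-\widehat\theta^{\rm ora}=o_P(r_n)$ uniformly over $\mathcal P(s)$ exists if and only if $s\log p\ll s_n^*$.*

The lower bounds use only Gaussian errors and linear $g_j$. They therefore apply to every larger additive class.

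## 4 Conclusion and discussion

Oracle inference for $f'(a_0)$ needs no treatment model below the sparsity threshold $s_n^*$. Above it, further assumptions are necessary.

Several questions remain open.

- The tuning uses $\eta$, and we do not adapt to it.
- The threshold is sharp for sparsity in a dictionary. We do not claim that the range in Remark 2 is sharp for Sobolev components.
- We do not claim that (A3)(b) is optimal when a sparse treatment model holds.
- Unlike [11], we keep the design constants fixed, so $\pi(a_0)\to0$ is not covered.

The finite-sample behaviour of the estimator has not been studied.

## A Notations, events and lemmas

Assume the conditions of Theorem 2 and fix a half $\mathcal I$. Let $\mathcal F$ be generated by the other half and by $\{D_i\}_{i\in\mathcal I}$. Given $\mathcal F$, the $X_i$ are independent, with density $p_{D_i}$ whenever $D_i\in I$. Integrals are with respect to $\mu$.

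By (A2), $H=0$ almost everywhere on $\{p_{\min}=0\}$, so we discard that set. Also $\|H\|_*\le\sqrt L$, and Cauchy–Schwarz gives $\int H\le\sqrt L$. By dominated convergence, $\int\dot p=0$.

If $\int\rho=0$, centering $F$ under $p_{a_0}$ and applying Cauchy–Schwarz gives
$$\Big|\int\rho F\Big|\le\|\rho\|_*\|F\|_I. \tag{8}$$
Taking $\rho=p_d-p_{d'}$ shows that the conditional means of $F$ differ by at most $2\sqrt L\|F\|_I$. Hence, for any pair with both treatment values in $I$,
$$\mathbf E\{(\nabla F_j)^2\mid\mathcal F\}\lesssim\|F\|_I^2. \tag{9}$$

**Lemma 1.** *On an event in $\mathcal F$ with probability tending to one, for $\bar h\in\{h,b\}$,*
$$\|u^{\bar h}\|_2^2\asymp\frac1{n\bar h^3},\quad \|u^{\bar h}\|_\infty\lesssim\frac1{n\bar h^2},\quad \|u^{\bar h}\|_1\lesssim\frac1{\bar h},\quad J\asymp nb^2,\quad \|w\|_\infty\lesssim\frac1J.$$
*On this event, for all $F$ with $\|F\|_{C^\eta}\le1$,*
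$$\Big|\sum_iu_i^bF(D_i)-F'(a_0)\Big|\lesssim b^{\eta-1},\qquad \Big|\sum_iu_i^hF(D_i)-F'(a_0)\Big|\lesssim h^{\eta-1}+r_n,$$
$$\Big|\sum_jw_jF(D_{i_j})-F(a_0)\Big|\lesssim b^{2\eta}.$$

*Proof.* Each window has half-width $\bar h\in\{h,b,b^2\}$ with $n\bar h\to\infty$. It therefore contains $n_{\bar h}\asymp n\bar h$ points with probability tending to one. Given membership, the rescaled points $y_i=(D_i-a_0)/\bar h$ are i.i.d., with a density bounded above and below on $[-1,1]$.

Let $U(y)$ be the vector of monomials up to the relevant degree. By the law of large numbers, the average $G$ of the matrices $U(y_i)U(y_i)^\top$ has eigenvalues bounded above and below, with probability tending to one. In the paired window $\sum_j|\nabla y_j|\le2$. Averaging over the first members of the pairs only thus changes $G$ by $O(1/J)$.

The slope weight is the linear coordinate of $G^{-1}U(y_i)/(n_{\bar h}\bar h)$. The weight $w_j$ is the constant coordinate of the corresponding $G^{-1}U(y_{i_j})/J$. This gives the norm bounds.

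The weights are exact on polynomials of the fitted degree, so Taylor's theorem gives the remaining bounds. For $u^h$ the remainder is $O(h^{\eta-1}+h^{\lceil\alpha\rceil-1})$, and $h^{\lceil\alpha\rceil-1}\le h^{\alpha-1}\lesssim r_n$. ∎

We work on this event from now on. Call $\rho$ the *representer* of a statistic $S(F)$, linear in $F$, if $\mathbf E\{S(F)\mid\mathcal F\}=\int\rho F$ whenever $\|F\|_I<\infty$.

**Lemma 2.** *Let $\rho$ be $\mathcal F$-measurable, with $\int\rho=0$ and $\|\rho\|_*<\infty$. Put*
$$c_i=\rho(X_i)/p_{D_i}(X_i),\qquad z_j(\rho)=\nabla c_j/(2J).$$
*Then $\sum_jz_j(\rho)\nabla F_j$ has representer $\rho$, and $\mathbf E\{\|z(\rho)\|_2^2\mid\mathcal F\}\le\|\rho\|_*^2/(2J)$.*

*Proof.* Given $\mathcal F$, we have $\mathbf Ec_i=0$, $\mathbf Ec_i^2\le\|\rho\|_*^2$ and $\mathbf Ec_iF(X_i)=\int\rho F$. The cross terms within a pair vanish by independence. ∎

**Lemma 3.** *The statistics $\sum_iu_i^hF(X_i)$, $\sum_iu_i^bF(X_i)$ and $\sum_jv_j^0\nabla F_j$ have representers $\rho_h$, $\rho_b$ and $\rho_0$, each with integral zero. They satisfy*
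$$\|\rho_h-\dot p\|_*\lesssim h^{\eta-1}+r_n,\qquad \|\rho_b-\dot p\|_*\lesssim b^{\eta-1},\qquad \|\rho_b\|_*+\|\rho_0\|_*\lesssim K,$$
$$\|\rho_0-\dot p\|_*=O_P\big({\rm Err}(\widehat t)+Kb^{2\eta}+K/n\big).$$

*Proof.* All three statistics vanish on constants, so their representers integrate to zero. For $\bar h\in\{h,b\}$ we have $\rho_{\bar h}=\sum_iu_i^{\bar h}p_{D_i}$. Apply Lemma 1 to $d\mapsto p_d(x)$ for each $x$, and use $\|H\|_*\le\sqrt L$ and $|\dot p|\le H$. This proves the bounds for $\rho_h$ and $\rho_b$.

Let $T(d)=\int\widehat t\,p_d$, so that $\|T\|_{C^\eta}\lesssim K$. Independence within a pair gives
$$\rho_0=\frac12\sum_jw_j\Big[\{\widehat t-T(D_{i_j'})\}p_{D_{i_j}}+\{\widehat t-T(D_{i_j})\}p_{D_{i_j'}}\Big].$$
In particular, $|\rho_0|\lesssim KH$.

Replacing each $D_{i_j'}$ by $D_{i_j}$ changes $\rho_0$ by at most a constant times $KH\sum_j|w_j||\nabla D_j|\lesssim KH/n$. The map $d\mapsto\{\widehat t(x)-T(d)\}p_d(x)$ has $C^\eta$ norm $O(KH(x))$. Lemma 1 therefore yields
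$$\big|\rho_0-\{\widehat t-T(a_0)\}p_{a_0}\big|\lesssim K(b^{2\eta}+1/n)H.$$

Finally, for any constant $c$ put $\rho^c=(\widehat t-t-c)p_{a_0}$. Since $\int\dot p=0$,
$$\{\widehat t-T(a_0)\}p_{a_0}-\dot p=\rho^c-p_{a_0}\int\rho^c.$$
The right side has $\|\cdot\|_*$ norm at most $(1+\sqrt L)\|\rho^c\|_*$. Minimize over $c$. ∎

## B Proof of Theorem 2

It suffices to treat one half. Since $h\le b$ and $K^2b\to0$,
$$K/\sqrt J\asymp r_nKh^{3/2}/b\le r_nK\sqrt b=o(r_n). \tag{10}$$

### B.1 Feasibility

Let $z^\circ=z(\rho_b-\rho_0)$ and $y=v^0+z^\circ$. By Lemmas 2 and 3, the vector in (2) has conditional mean zero at $z=z^\circ$, and $\mathbf E(\|y\|_2^2\mid\mathcal F)\lesssim K^2/J$.

By Hoeffding's inequality and a union bound, $\sum_iu_i^b\Psi(X_i)$ is within $2\lambda/3$ of its conditional mean in sup norm, except with probability $2N/(nN)^2$.

The vectors $y_j\nabla\Psi_j$ are conditionally independent, with entries bounded by $2|y_j|$. Symmetrization and the maximal inequality for Rademacher sums give
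$$\mathbf E\Big\{\Big\|\sum_j\big[y_j\nabla\Psi_j-\mathbf E(y_j\nabla\Psi_j\mid\mathcal F)\big]\Big\|_\infty\,\Big|\,\mathcal F\Big\}\lesssim\sqrt{\log(2N)}\;\mathbf E(\|y\|_2\mid\mathcal F)\lesssim K\sqrt b\,\lambda=o(\lambda).$$
Thus $z^\circ$ is feasible with probability tending to one. On that event $\widetilde z$ satisfies (2), and
$$\|\widehat z\|_2\le\|\widetilde z\|_2\le\|z^\circ\|_2,\qquad \|\widehat v\|_2+\|v^0+\widetilde z\|_2=O_P(K/\sqrt J). \tag{11}$$

### B.2 Error decomposition

With $\Delta=g-\widehat g$,
$$\widehat\theta_{\mathcal I}-\widehat\theta_{\mathcal I}^{\rm ora}=\Lambda-\sum_j\widehat v_j\nabla\epsilon_j-\sum_j\widehat v_j\{f(D_{i_j})-f(D_{i_j'})\},$$
where
$$\Lambda=\sum_iu_i^h\Delta(X_i)-\sum_j\widehat v_j\nabla\Delta_j.$$
The weights $\widehat v$ depend only on the other half and on $\{D_i,X_i\}_{i\in\mathcal I}$. Hence the noise term is $O_P(\|\widehat v\|_2)$. The term involving $f$ is at most $L\|\widehat v\|_2\sum_j|\nabla D_j|\le2Lb^2\|\widehat v\|_2$. By (10) and (11), both are $o_P(r_n)$.

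It remains to bound $\Lambda$. We use that $\|\nabla\Delta\|_2=O_P(\sqrt J\,{\rm Err}(\widehat g))$, which follows from (9).

### B.3 Proof of (6)

Write
$$\Lambda=\sum_i(u_i^h-u_i^b)\Delta(X_i)+\Big[\sum_iu_i^b\Delta(X_i)-\sum_j(v_j^0+\widetilde z_j)\nabla\Delta_j\Big]+\sum_j(\widetilde z_j-\widehat z_j)\nabla\Delta_j.$$

By (8) and Lemma 3, the first term has conditional mean $O((b^{\eta-1}+r_n)\|\Delta\|_I)$. Its conditional variance is $O(r_n^2\|\Delta\|_I^2)$. It is therefore $O_P(b^{\eta-1}{\rm Err}(\widehat g))+o_P(r_n)$.

For the second term, write $\Delta=c+\Psi^\top\vartheta+\Delta_0$, with $\|\Delta_0\|_\infty\le n^{-1/2}$ and $\|\vartheta\|_1=O_P({\rm Err}_1(\widehat g))$. The constant cancels. By (2), the term is at most
$$\lambda\|\vartheta\|_1+n^{-1/2}\big(\|u^b\|_1+2\sqrt J\|v^0+\widetilde z\|_2\big)=O_P\big({\rm Err}_1(\widehat g)\lambda_0b^{-3/2}\big)+O_P\big(n^{-1/2}(b^{-1}+K)\big).$$
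The last quantity is $o_P(r_n)$ by (10).

Since $\|\widetilde z-\widehat z\|_2\le\tau/\sqrt J$, the third term is $O_P(\tau\,{\rm Err}(\widehat g))$. This proves (6).

### B.4 Proof of (7)

Write
$$\Lambda=\Big[\sum_iu_i^h\Delta(X_i)-\sum_jv_j^0\nabla\Delta_j\Big]-\sum_j\widehat z_j\nabla\Delta_j.$$
The bracket has conditional mean $\int(\rho_h-\rho_0)\Delta$ and conditional variance $O((r_n^2+K^2/J)\|\Delta\|_I^2)$. By (8), (10) and Lemma 3, it is of the order stated in (7).

Next, $z^\circ=z(\rho_b-\dot p)+z(\dot p-\rho_0)$. Since $\tau\gg b^{\eta-1}$, Lemmas 2 and 3 and Markov's inequality give $\|z(\rho_b-\dot p)\|_2\le\tau/\sqrt J$ with probability tending to one. On this event and that of (11),
$$\|\widehat z\|_2=\big(\|\widetilde z\|_2-\tau/\sqrt J\big)_+\le\|z(\dot p-\rho_0)\|_2=O_P\Big(\frac{{\rm Err}(\widehat t)+Kb^{2\eta}+K/n}{\sqrt J}\Big).$$
Cauchy–Schwarz bounds $\sum_j\widehat z_j\nabla\Delta_j$ as required, because $K/n=o(r_n)$. ∎

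## C Proof of Theorem 1

By (A1), $h^{\alpha-1}\lesssim r_n\le n^{-3c_0/2}$. Since $2(\alpha-1)<4\eta-1$, the tuning (5) has $b\gg h$ and $K^2b\to0$. So Theorem 2 applies.

Put $\varrho_*^2=s_n^*/n$. Then $\varrho_*b^{\eta-1}=\varrho_*^2b^{-3/2}=r_n$, so under (A3)(a) the bound (6) is $o_P(r_n)$. Also $Kb^{2\eta}=Kr_n^{1+1/(4\eta-1)}=o(r_n)$, so under (A3)(b) the bound (7) is $o_P(r_n)$.

**Stochastic error.** We have $\widehat\theta^{\rm ora}-f'(a_0)-B_n=\frac12\sum_{i\le n}u_i^h\epsilon_i$. By Lemma 1, $V\asymp r_n^2$ and $\|u^h\|_\infty/\|u^h\|_2\lesssim(nh)^{-1/2}\to0$. Lyapunov's theorem, applied conditionally on the design, gives the normal limit.

**Variance estimator.** In $\nabla\widehat Y_j$, the differences of $f$ and of $\Delta$ have mean squares $O(b^4)$ and $O_P({\rm Err}^2(\widehat g))$, respectively. Also $(2J)^{-1}\sum_j(\nabla\epsilon_j)^2-\sigma^2\to0$ in probability, by the moment bound in (A1). Thus $\widehat V/V\to1$ in probability.

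**Approximation error.** Taylor's theorem and Lemma 1 give
$$|B_n|\lesssim\|f\|_{C^\alpha}h^{\alpha-1}=\|f\|_{C^\alpha}(nh^{2\alpha+1})^{1/2}r_n. \tag{12}$$
This settles case (i).

In case (ii) the fit is linear. The empirical moments of $y_i=(D_i-a_0)/h$ in the window converge to those of the uniform law on $[-1,1]$. Within each half, therefore,
$$\sum_iu_i^h(D_i-a_0)^2=h\,\frac{\widehat{\rm Cov}(y,y^2)}{\widehat{\rm Var}(y)}=o_P(h),\qquad \|u^h\|_2^2=\frac{3+o_P(1)}{nh^3\pi(a_0)}.$$
The second-order Taylor remainder of $f$ contributes $o(h^2)\|u^h\|_1=o(h)$. Since $h\lesssim r_n$, we get $B_n=o_P(r_n)$. The formula for $V$ follows by summing over the two halves. ∎

## D Proof of Theorem 3

### D.1 Upper bounds

The preceding results hold along any sequence of distributions in $\mathcal P(s)$, and hence uniformly. Note that $\log(np)\asymp\log p$. Theorem 1 and Proposition 1, with $\omega_n=1$, prove the sufficiency in (iii).

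For (i), put $\varrho^2=s\log p/n$ and take
$$\widehat t=0,\quad \tau=0,\quad h=n^{-1/(2\alpha+1)},\quad b=\max\{h,\varrho^{2/(2\eta+1)}\}.$$
The remainder in (6) is of order $\varrho b^{\eta-1}+\varrho^2b^{-3/2}$. If $b>h$, this equals $2\varrho^{(4\eta-1)/(2\eta+1)}$. Otherwise it is at most $2h^{2\eta-1/2}\le2h^{\alpha-1}$. The oracle error is $O_P(h^{\alpha-1})$ by (12), which proves (i).

### D.2 Construction of the alternatives

Let $\zeta$ be a smooth function supported in $[-1,1]$, with $|\zeta|\le1$ and $\zeta'(0)=-1$. For a small constant $\kappa>0$, redefine
$$\varrho^2=\kappa\frac{s\log p}n,\qquad b=\varrho^{2/(2\eta+1)},\qquad \chi(d)=b^\eta\zeta\Big(\frac{d-a_0}b\Big),\qquad \xi=\varrho y+\chi(d).$$
Then $\varrho\to0$, $\|\chi\|_\infty\to0$ and $\|\chi\|_{C^\eta}\lesssim1$. In all distributions below, $D$ is uniform on $I$. Let $\mu$ be the uniform law on $\{-1,1\}^p$.

Under $P_0$, let $D$, $X\sim\mu$ and $Y\sim N(0,(1-\varrho^2)^{-1})$ be independent. Then $f=g=0$ and $P_0\in\mathcal P(s)$.

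For $S\subset\{1,\dots,p\}$ with $|S|=s$, put $Z=s^{-1/2}\sum_{l\in S}x_l$. Under $P_S$, given $D=d$, let $(X,Y)$ have density with respect to $\mu\otimes dy$ proportional to
$$\exp\big\{-\tfrac12(y+\varrho\chi(d))^2+\xi Z\big\}.$$
Completing the square and summing over $x$ give four facts.

1. Given $(D,X)$, $Y\sim N(-\varrho\chi(D)+\varrho Z,\,1)$.
2. The density of $X$ given $D=d$ is $p_d(x)\propto\exp\{\varrho^2Z^2/2+(1-\varrho^2)\chi(d)Z\}$.
3. Given $(D,Y)$, the coordinates of $X$ are independent. Their mean is $\tanh(\xi/\sqrt s)$ on $S$ and zero elsewhere.
4. Given $D$, the density of $Y$ is proportional to its $P_0$-density times $e^{-\Xi}$, where
$$0\le\Xi=\xi^2/2-s\log\cosh(\xi/\sqrt s)\le\xi^4/(12s).$$

We check that $P_S\in\mathcal P(s)$.

*The regression.* By fact 1, $g=\varrho Z$ is $s$-sparse and $f=-\varrho\chi$. Moreover,
$$\|f\|_{C^\alpha}\lesssim\varrho b^{\eta-\alpha}=b^{2\eta+1/2-\alpha}\to0,\qquad f'(a_0)=\theta_1:=\varrho^{(4\eta-1)/(2\eta+1)}.$$

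*Condition (A2).* Under $\mu$, $Z$ is centered and 1-sub-Gaussian. So the normalizer $\int\exp(\varrho^2Z^2/2+uZ)\,d\mu$ is at least one and has bounded derivatives of each fixed order on $|u|\le1$. Fact 2 and the chain rule give
$$H\lesssim e^{\varrho^2Z^2/2+2|Z|},\qquad p_{\min}\gtrsim e^{\varrho^2Z^2/2-|Z|}.$$
Hence $\int H^2/p_{\min}\lesssim\int e^{\varrho^2Z^2/2+5|Z|}\,d\mu\lesssim1$.

*The covariance.* By fact 4, $\mathbf E(\xi^2\mid D=d)\to0$ uniformly in $d$. By fact 3, ${\rm Cov}(X\mid D=d)$ differs from the identity by at most $2\mathbf E(\xi^2\mid D=d)$ in operator norm.

### D.3 Indistinguishability

Let $Q_S$ combine the $P_0$-law of $(D,Y)$ with the conditional law in fact 3. Write $\mathbf E_0$ for expectation under $P_0$. The inequalities $\log u\le u-1$ and $e^{-u}\le1-u+u^2/2$ for $u\ge0$ give
$$\mathrm{KL}(Q_S\|P_S)=\mathbf E_0\big[\Xi+\log\mathbf E_0(e^{-\Xi}\mid D)\big]\le\tfrac12\mathbf E_0\Xi^2\lesssim\frac{\varrho^8+b^{8\eta+1}}{s^2}=o(\varrho^2/s^2).$$
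Since $n\varrho^2/s^2=\kappa\log p/s\le\kappa$, Pinsker's inequality yields ${\rm TV}(Q_S^n,P_S^n)\to0$, uniformly in $S$.

Next, $\mathcal L_S:=dQ_S/dP_0=\prod_{l\in S}\{1+x_l\tanh(\xi/\sqrt s)\}$. With $m=|S\cap S'|\le s$, convexity gives
$$\mathbf E_0\mathcal L_S\mathcal L_{S'}=\mathbf E_0\{1+\tanh^2(\xi/\sqrt s)\}^m\le\mathbf E_0e^{m\xi^2/s}\le1+\frac ms\mathbf E_0(e^{\xi^2}-1)\le1+\frac{Cm\varrho^2}s.$$
The last step uses $\mathbf E_0\xi^2e^{\xi^2}\lesssim\varrho^2+b^{2\eta+1}=2\varrho^2$.

Let $\bar Q$ be the average of $Q_S^n$ over $S$. For independent uniform $S$ and $S'$, the overlap $m$ is hypergeometric. Its moment generating function is at most that of the ${\rm Binomial}(s,s/p)$ law [13, Theorem 4]. Therefore
$$1+\chi^2(\bar Q,P_0^n)\le\mathbf E\,p^{C\kappa m}\le\exp(s^2p^{C\kappa-1})\to1,$$
provided $C\kappa<2c_0$. Here $\chi^2(\cdot,\cdot)$ is the chi-squared divergence. The average $\bar P$ of $P_S^n$ over $S$ thus satisfies
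$${\rm TV}(\bar P,P_0^n)\to0. \tag{13}$$

### D.4 Lower bounds

The target is $0$ under $P_0$ and $\theta_1$ under every $P_S$. By (13), every estimator errs by at least $\theta_1/2$ with probability at least $1/2-o(1)$ under one of these distributions. This gives the second term of $R_n$.

For the first term, take $g=0$, standard normal errors, and $X\sim\mu$ independent of $D$. Compare $f=0$ with $f(d)=\kappa h_1^\alpha\zeta((d-a_0)/h_1)$, where $h_1=n^{-1/(2\alpha+1)}$. The Kullback–Leibler divergence of the samples is $O(\kappa^2)$, so their total variation distance is at most $1/2$ for small $\kappa$. The targets differ by $\kappa h_1^{\alpha-1}$. This proves (ii).

For the necessity in (iii), suppose $s\log p\gtrsim s_n^*$ along a subsequence. Then $\theta_1\gtrsim r_n$. Given the design, $\widehat\theta^{\rm ora}$ is Gaussian with variance of order $r_n^2$. Its mean is $0$ under $P_0$, and $\theta_1+o(r_n)$ under $P_S$ by (12).

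If $\widetilde\theta-\widehat\theta^{\rm ora}=o_P(r_n)$ uniformly, then $P_0^n(\widetilde\theta\le0)\to1/2$, whereas $\limsup\bar P(\widetilde\theta\le0)<1/2$. This contradicts (13). ∎

## E Proofs of the propositions

### E.1 Proof of Proposition 1

Condition on the treatment values of the training half. With probability tending to one, $J'\asymp n$. Put $\widehat\Sigma=J'^{-1}\sum_j\nabla\Psi_j\nabla\Psi_j^\top$, and let $\bar\Sigma$ be its conditional mean. By (A4) and (9), the eigenvalues of $\bar\Sigma$ lie in $[2/L,C]$.

Let $\delta_*$ be the largest operator norm of a principal submatrix of $\widehat\Sigma-\bar\Sigma$ of size at most $2s$. We use the following bound of Rudelson and Vershynin [17, Section 3]. For at most $n$ fixed vectors $x_j\in[-2,2]^N$, independent random signs $\varsigma_j$, and $s\le n$,
$$\mathbf E\max_{|T|\le2s}\Big\|\sum_j\varsigma_jx_{j,T}x_{j,T}^\top\Big\|\lesssim\{s\log^3n\,\log(nN)\}^{1/2}\max_{|T|\le2s}\Big\|\sum_jx_{j,T}x_{j,T}^\top\Big\|^{1/2}.$$
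By symmetrization, $\mathbf E\delta_*\le o(1)(\mathbf E\delta_*+C)^{1/2}$, so $\delta_*=o_P(1)$. Splitting a vector $v$ into blocks of $s$ coordinates of decreasing magnitude gives
$$|v^\top(\widehat\Sigma-\bar\Sigma)v|\le\delta_*\big(\|v\|_2+\|v\|_1/\sqrt s\big)^2. \tag{14}$$

The residual $\nabla Y_j-\nabla\Psi_j^\top\beta^*$ equals $\nabla\epsilon_j$ plus a term whose average absolute value is at most $L|I|/J'+2n^{-1/2}$. For large $A$, a sub-Gaussian union bound therefore gives
$$\Big\|J'^{-1}\sum_j\nabla\Psi_j(\nabla Y_j-\nabla\Psi_j^\top\beta^*)\Big\|_\infty\le A\lambda_0/2$$
with probability tending to one.

Let $v=\widehat\beta-\beta^*$ and $S=\{l:|\beta_l^*|>\lambda_0\}$. Then $|S|\le s$ and $\|\beta^*_{S^c}\|_1\le s\lambda_0$. Comparing the objective (3) at $\widehat\beta$ and at $\beta^*$ yields
$$v^\top\widehat\Sigma v+A\lambda_0\|v\|_1\le4A\lambda_0\big(\|v_S\|_1+\|\beta^*_{S^c}\|_1\big)\le4A\lambda_0\big(\sqrt s\|v\|_2+s\lambda_0\big).$$
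In particular, $\|v\|_1/\sqrt s\le4(\|v\|_2+\sqrt s\lambda_0)$. By (14),
$$v^\top\widehat\Sigma v\ge(2/L)\|v\|_2^2-o_P(1)\big(\|v\|_2^2+s\lambda_0^2\big).$$
It follows that $\|v\|_2\lesssim\sqrt s\lambda_0$ and $\|v\|_1\lesssim s\lambda_0$ with probability tending to one. Finally, $\|g-\widehat g\|_I\le\sqrt L\|v\|_2+n^{-1/2}$. ∎

### E.2 Proof of Proposition 2

Take $\mu=P_X$ and write $z=a_0-x^\top\gamma$.

**Case (i).** The hypothesis gives $\|q(\cdot\mid x)\|_{C^2}\lesssim\phi(z)\lesssim\inf_Iq(\cdot\mid x)$. Hence $\pi\gtrsim1$ on $I$, (4) holds, and $p_{a_0}^2/p_{\min}\lesssim\phi(z)$. Up to a constant, $t$ equals $t_0=\phi'(z)/\phi(z)$, and $|t_0|\le L$.

Condition on $\widehat\gamma$. Put $e=\|\widehat\gamma-\gamma\|_2$, which we may assume is at most one. Let $U(x)=x^\top(\gamma-\widehat\gamma)$, $\widehat z=z+U(x)$ and $h_0=n^{-1/5}$. Sub-Gaussianity gives
$$\mathbf E\exp(2L|U(X)|)\lesssim1,\qquad \mathbf E\,U(X)^2\exp(2L|U(X)|)\lesssim e^2.$$

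The residuals are i.i.d. with density $y\mapsto\mathbf E\phi(y-U(X))$. For $l=0,1$, Taylor's theorem and the symmetry of the kernel show that $\widehat\phi^{(l)}(\widehat z)$, as an estimate of $\phi^{(l)}(z)$, has
$$|{\rm bias}|\lesssim\phi(z)\exp(L|U(x)|)\big(|U(x)|+e+h_0^{2-l}\big),\qquad {\rm variance}\lesssim\frac{\phi(z)\exp(L|U(x)|)}{nh_0^{2l+1}}.$$
Since $\phi$ is bounded and $nh_0^5=1$,
$$\mathbf E\int\frac{\{\widehat\phi^{(l)}(\widehat z)-\phi^{(l)}(z)\}^2}{\phi(z)}\,dP_X\lesssim e^2+h_0^{4-2l}.$$

Treat the cases $\widehat\phi(\widehat z)\ge\phi(z)/2$ and $\widehat\phi(\widehat z)<\phi(z)/2$ separately, using the truncation in the second. For large $n$ this gives
$$|\widehat t-t_0|\lesssim\frac{|\widehat\phi'(\widehat z)-\phi'(z)|+\sqrt{\log n}\,|\widehat\phi(\widehat z)-\phi(z)|}{\phi(z)}.$$
Therefore $\mathbf E\|(\widehat t-t_0)p_{a_0}\|_*^2\lesssim e^2\log n+n^{-2/5}$.

**Case (ii).** The variables $X^\top\gamma$ are tight, so $\pi\gtrsim1$ on $I$. Remark 1 gives (A2) and $p_{a_0}^2/p_{\min}\lesssim1$. With $\sigma_\delta^2={\rm Var}(\delta)$, the score $t$ equals $x^\top\gamma/\sigma_\delta^2$ up to a constant. Also $\widehat\sigma_\delta^2-\sigma_\delta^2=O_P(e_n^2+n^{-1/2})$.

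Truncation is a contraction. Applied to $X^\top\gamma/\sigma_\delta^2$ at level $\log n$, it causes an $L_2$ error of $o(n^{-1/2})$. The pilot error is thus $O_P(e_n+n^{-1/2})$. ∎
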